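\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\DDiff}{\mathbb{D}iff}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Paragraph}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[On the Canonicity Principle for Rees algebras]
{On the Canonicity Principle for Rees algebras over perfect fields: a short proof}
\author{Claude}
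\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short proof of the Duality and Canonicity
Theorems of Bravo, Garcia-Escamilla and Villamayor, which describe weak
equivalence of Rees algebras on a smooth scheme $V$ over a perfect field. Both
implications are obtained from Taylor's formula with a rescaled increment. As an
application, we show that weak equivalence is detected by blow ups at closed
points over $V\times\mathbb A^1$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and main theorems}
\section*{Introduction}

Let $V$ be a smooth scheme over a perfect field $k$. In resolution of
singularities, a Rees algebra $\G$ on $V$ serves to prescribe the centers that
may be blown up, both on $V$ and after further blow ups and smooth morphisms.
This information is called the \emph{tree} $\F_V(\G)$, and algebras with the
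same tree are \emph{weakly equivalent}. The tree is not changed by passing to
the integral closure $\overline{\G}$, or to the saturation by differential
operators $\DDiff(\G)$. The main theorem of \cite{BGV} says that there is no
other ambiguity.

\begin{quote}
{\bf Duality and Canonicity} (Theorems \ref{Duality} and \ref{Canonicity}).
\emph{The inclusion $\F_V(\K)\subset\F_V(\G)$ is equivalent to
$\overline{\DDiff(\G)}\subset\overline{\DDiff(\K)}$. Consequently
$\overline{\DDiff(\G)}$ is the largest Rees algebra weakly equivalent to $\G$.}
\end{quote}

\begin{Paragraph}{\bf Earlier proofs.}
The theorem is a close relative of Hironaka's Finite Presentation Theorem
\cite{H03,H05}, which belongs to the theory built on his Differentiation,
Numerical Exponent and Ambient Reduction Theorems. In \cite{BGV}, the inclusion
of trees is deduced from Giraud's Lemma, which is quoted, and from a study of
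integral closure under transformations. The converse takes four steps. Veronese
subalgebras reduce the problem to ideals. A normalized blow up makes one ideal
invertible. A restriction theorem for trees, which involves lifting local
sequences through \'etale retractions, carries the hypothesis to that blow up.
Finally, exponents along a hypersurface are compared by two series of blow ups
and a passage to the limit. These are the only proofs known to us.
\end{Paragraph}

\begin{Paragraph}{\bf The present proof.}
None of those four steps is needed here, and Giraud's Lemma is not assumed. For
a valuation $v$ and an integer $m$, write $v(\G)\geq m$ if $v(f)\geq mn$ for all
$fW^n\in\G$. We establish three facts.
\begin{enumerate}
\item[(A)] A point is singular for a transform of $\G$ exactly when
$v(\DDiff(\G))\geq m$, for some $v$ and $m$ that do not depend on $\G$. The
reason is that the substitution $z\mapsto z+h\xi$, where $h$ is the product of
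the exceptional equations, lifts through any local sequence.
\item[(B)] If $gW^n\notin\overline{\DDiff(\K)}$, then there are a morphism
$T\to V$, a divisor on $T$ with valuation $v$, and an \emph{integer} $m$, such
that $v(\DDiff(\K))\geq m$ and $v(g)<mn$. One normalizes $\DDiff(\K)[W^{-1}]$
and takes $m=v(W^{-1})$.
\item[(C)] For such $v$, the condition $v(\DDiff(\G))\geq m$ says that $m$
explicit blow ups along the graph of $T\to V$ are permissible for $\G$.
\end{enumerate}
One implication follows from (A), and the other from (B) and (C). The graph
replaces the restriction theorem, and the integrality of $m$ removes the limit.
Apart from generalities on orders and blow ups, we use only Taylor's formula,
the infinitesimal lifting property of smooth morphisms, and textbook properties
of normalization.
\end{Paragraph}

\begin{Paragraph}{\bf On the origin of the ingredients.}
Fact (A) is a form of Giraud's Lemma (\cite{Gi}, \cite[Theorem 4.1]{EV}), and
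rescaled Taylor maps $z\mapsto z+z\xi$ appear in \cite[\S2]{V}. Fact (B) is the
classical construction of Rees valuations from an extended Rees algebra (see
\cite[Chapter 10]{HS}). The blow ups in (C) are a variant of Hironaka's trick.
For arcs, they are the ones used by Hickel \cite{Hi} to describe the Nash
multiplicity sequences of Lejeune-Jalabert \cite{LJ}. The closest work to ours
is that of Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2}. They show that
the number of these blow ups needed to lower the multiplicity of a variety is
the integral part of the order, along the arc, of an associated differential
Rees algebra. Bravo and Encinas \cite{BE} use this number to detect the
finiteness of certain extensions of Rees algebras. Fact (C) is a version of that
formula, which we check directly. Our contribution is the observation that (A),
(B) and (C) have very short independent proofs, and that together they give the
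whole theorem.
\end{Paragraph}

Sections \ref{SecRees} and \ref{SecMain} contain the definitions and the
statements. Facts (A), (B) and (C) occupy Sections \ref{SecA}, \ref{SecB} and
\ref{SecC}, and the theorems are proved in Section \ref{SecProof}. Part
\ref{Applications}, which is not needed for the proof, sharpens the variants of
the theorem in \cite[\S8]{BGV} and revisits an example.

\section{Rees algebras, Taylor's formula and valuations}\label{SecRees}

Throughout, $k$ is a perfect field, schemes are of finite type over $k$, and $V$
is smooth. The order function of the regular local ring at a point $x$ is
denoted by $\nu_x$.

\begin{Definition}
A \emph{Rees algebra} on $V$ is a graded, locally finitely generated
$\calo_V$-subalgebra $\G=\bigoplus_{n\geq0}I_nW^n$ of $\calo_V[W]$. Its
\emph{singular locus} is the closed set
$$\Sing\G=\{x\in V:\ \nu_x(I_n)\geq n\text{ for all }n\}.$$
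Its integral closure $\overline\G$ in $\calo_V[W]$ is again a Rees algebra, by
\cite[Theorem 2.3.2]{HS} and the finiteness of normalization. We call $\G$
\emph{differential} if $D(I_n)\subset I_{n-r}$ for every local $k$-linear
differential operator $D$ of order at most $r\leq n$. This forces
$I_{n+1}\subset I_n$. The smallest differential Rees algebra containing $\G$ is
denoted by $\DDiff(\G)$.
\end{Definition}

\begin{Paragraph}{\bf Taylor's formula.}\label{Taylor}
A \emph{chart} is an irreducible affine open set $U=\Spec B\subset V$, together
with $z_1,\dots,z_d\in B$ whose differentials form a basis of $\Omega_{B|k}$.
Charts cover $V$. By \cite[16.11.2]{EGA}, there are operators
$\Delta^\alpha:B\to B$, $\alpha\in\mathbb N^d$, such that those with
$|\alpha|\leq r$ form a basis of the differential operators of order at most
$r$, and
\begin{equation}\label{TaylorFormula}
f\otimes1\equiv\sum_{|\alpha|<n}(1\otimes\Delta^\alpha f)\,
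(z\otimes1-1\otimes z)^\alpha \pmod{\mathfrak d^n}
\end{equation}
for $f\in B$ and $n\geq1$, where $\mathfrak d\subset B\otimes_kB$ is the ideal
of the diagonal. Moreover $\Delta^0$ is the identity,
$\Delta^\beta\Delta^\alpha=\binom{\alpha+\beta}{\alpha}\Delta^{\alpha+\beta}$,
and
$$\Tay:B\longrightarrow B[[\xi]]=B[[\xi_1,\dots,\xi_d]],\qquad
\Tay(f)=\sum_\alpha\Delta^\alpha(f)\,\xi^\alpha,$$
is a ring homomorphism (Leibniz's rule).

If $\G$ is generated on $U$ by elements $f_iW^{n_i}$, then $\DDiff(\G)$ is
generated by
\begin{equation}\label{Generators}
\Delta^\alpha(f_i)W^n,\qquad 1\leq n\leq n_i-|\alpha|.
\end{equation}
Indeed, these elements lie in any differential algebra containing $\G$, and the
composition and Leibniz rules show that the algebra they generate is
differential (cf.\ \cite[Theorem 3.4]{V}).
\end{Paragraph}

\begin{Paragraph}{\bf Valuations.}
By a \emph{valuation} on $B$ we mean the composition
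$v:B\to\mathbb N\cup\{\infty\}$ of a homomorphism to a regular local ring with
the order function of that ring. For an integer $m\geq1$, we write $v(\G)\geq m$
if $v(f)\geq mn$ for all $fW^n\in\G(U)$. It is enough to check this on
homogeneous generators.
\end{Paragraph}

\begin{Lemma}\label{Val}
Let $v$ be a valuation on $B$ and let $m\geq1$. Then:
\begin{enumerate}
\item[(a)] $v(\G)\geq m$ implies $v(\overline\G)\geq m$;
\item[(b)] $v(\DDiff(\G))\geq m$ if and only if
$v(\Delta^\alpha f)\geq m(n-|\alpha|)$ for all $fW^n\in\G(U)$ and all
$|\alpha|<n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $fW^n\in\overline\G(U)$, then $f^\ell+a_1f^{\ell-1}+\dots+a_\ell=0$ for some
$a_i\in I_{ni}$. If $v(f)<mn$, the first term would have smaller value than all
the others, which is impossible. This proves (a), and (b) follows from
\eqref{Generators}.
\end{proof}

\section{Local sequences and Main Theorems}\label{SecMain}

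The following two definitions are those of \cite[\S3]{BGV}.

\begin{Definition}
A \emph{local sequence} over $V$ is a sequence
\begin{equation}\label{Seq}
V=V_0\longleftarrow V_1\longleftarrow\cdots\longleftarrow V_r
\end{equation}
of smooth morphisms and blow ups at smooth closed centers. We say when it is
\emph{$\G$-local}, and define the transforms $\G_i$, inductively from $\G_0=\G$.
A smooth morphism is always allowed, and then $\G_{i+1}$ is the pull-back of
$\G_i$. The center of a blow up must be \emph{permissible}, that is, contained
in $\Sing\G_i$. Then $\G_{i+1}$ is obtained by pulling back the degree $n$ part
of $\G_i$ and dividing by the $n$-th power of the exceptional ideal.
\end{Definition}

\begin{Definition}
We write $\F_V(\K)\subset\F_V(\G)$ if every $\K$-local sequence \eqref{Seq},
with $r\geq0$, is $\G$-local and satisfies $\Sing\K_i\subset\Sing\G_i$ for all
$i$. If the opposite inclusion also holds, $\G$ and $\K$ are \emph{weakly
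equivalent}. The class of $\G$ is denoted by $\mathscr C_V(\G)$.
\end{Definition}

\begin{Theorem}\label{Duality}{\bf Duality} \cite[Theorem 3.10]{BGV}.
For Rees algebras $\G$ and $\K$ on a smooth scheme $V$ over a perfect field, the
following are equivalent:
\begin{enumerate}
\item[(1)] $\F_V(\K)\subset\F_V(\G)$;
\item[(2)] $\overline{\DDiff(\G)}\subset\overline{\DDiff(\K)}$;
\item[(3)] $\G\subset\overline{\DDiff(\K)}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{Canonicity}{\bf Canonicity} \cite[Theorem 3.11]{BGV}.
One has $\K\in\mathscr C_V(\G)$ if and only if
$\overline{\DDiff(\K)}=\overline{\DDiff(\G)}$. The Rees algebra
$\overline{\DDiff(\G)}$ is differential, and it is the largest member of
$\mathscr C_V(\G)$.
\end{Theorem}

\begin{Paragraph}{\bf The exceptional equation.}\label{Setting}
Fix a local sequence \eqref{Seq} and a point $x\in V_r$ lying over a chart
$U=\Spec B$. Let $(R,\m)$ be the local ring at $x$, and regard $\nu_x$ also as a
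valuation on $B$. Let $h\in R$ be the product of the pull-backs of local
equations of the exceptional divisors of all the blow ups in \eqref{Seq}. It is
non-zero, and well defined up to a unit.

If the sequence is $\G$-local, the degree $n$ part of $\G_r$ at $x$ is
$h^{-n}I_nR$. Hence
\begin{equation}\label{SingVal}
x\in\Sing\G_r\quad\Longleftrightarrow\quad\nu_x(\G)\geq\nu_x(h)+1 .
\end{equation}
\end{Paragraph}

\section{Lifting Taylor expansions through a local sequence}\label{SecA}

Here we show that $\G$ can be replaced by $\DDiff(\G)$ on the right side of
\eqref{SingVal}. The notation is that of \ref{Setting}.

\begin{Lemma}\label{Lift}
For a suitable choice of $h$, there is a ring homomorphism $\sigma:R\to R[[\xi]]$
such that:
\begin{enumerate}
\item[(i)] the constant term of $\sigma(a)$ is $a$, for all $a\in R$;
\item[(ii)] $\sigma(h)\in hR[[\xi]]$;
\item[(iii)] $\sigma(f)=\sum_\alpha h^{|\alpha|}\Delta^\alpha(f)\,\xi^\alpha$
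for all $f\in B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $r$. A series whose constant term is a unit is invertible,
so homomorphisms satisfying (i) extend to localizations. For $r=0$, take $h=1$
and localize $\Tay$. Now assume that $(R,h,\sigma)$ is given, and let $R\to R'$
be the map of local rings induced by one more step.

\emph{Smooth morphisms.} Make $R'[[\xi]]$ an $R$-algebra by means of $\sigma$.
Since $R\to R'$ is formally smooth, the identity of $R'$ lifts, successively
modulo the powers of $\langle\xi\rangle$, to an $R$-algebra homomorphism
$\sigma':R'\to R'[[\xi]]$. Thus $\sigma'$ satisfies (i) and extends $\sigma$,
and we take $h'=h$.

\emph{Blow ups.} Let $P\subset R$ be the ideal of the center. Then $R'$ is a
localization of $R[P/e]$ for some non-zero $e\in P$, which is an equation of the
exceptional divisor. We take $h'=he$. Let $\sigma':R\to R'[[\xi]]$ be $\sigma$
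followed by the substitution $\xi\mapsto e\xi$. For $a\in P$ we have
$$\sigma'(a)=e\,\bigl(a/e+\text{terms in }\langle\xi\rangle\bigr),\qquad
\sigma'(e)=e\,\bigl(1+\text{terms in }\langle\xi\rangle\bigr).$$
So $\sigma'(a)/\sigma'(e)$ belongs to $R'[[\xi]]$ and has constant term $a/e$.
Therefore $\sigma'$ extends to $R[P/e]$, and then to $R'$, and it satisfies (i).
Property (ii) holds because $h$ divides $\sigma'(h)$ and $e$ divides
$\sigma'(e)$. Property (iii) holds by construction.
\end{proof}

\begin{Proposition}\label{PropA}
If \eqref{Seq} is $\G$-local and $x\in\Sing\G_r$, then
$\nu_x(\DDiff(\G))\geq\nu_x(h)+1$.
\end{Proposition}

\begin{proof}
Let $fW^n\in\G(U)$. By hypothesis $f\in h^n\m^n$. By (i) we have
$\sigma(\m)\subset\langle\m,\xi\rangle$, so (ii) gives
$\sigma(f)\in h^n\langle\m,\xi\rangle^n$. Taking the coefficient of $\xi^\alpha$
in (iii), for $|\alpha|<n$, we get
$$h^{|\alpha|}\Delta^\alpha(f)\in h^n\m^{\,n-|\alpha|}.$$
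Hence $\nu_x(\Delta^\alpha f)\geq(\nu_x(h)+1)(n-|\alpha|)$, and Lemma
\ref{Val}(b) applies.
\end{proof}

\section{Detecting integral closure with one divisor}\label{SecB}

\begin{Definition}
A \emph{test} on a chart $U=\Spec B$ consists of a smooth irreducible affine
scheme $T=\Spec A$, a smooth irreducible hypersurface $H\subset T$ with ideal
$tA$, and a $k$-homomorphism $\varphi:B\to A$. Its \emph{valuation} is
$v=\ord_H\circ\,\varphi$.
\end{Definition}

\begin{Proposition}\label{PropB}
Let $\D=\bigoplus J_sW^s$ be a Rees algebra on $U$ with $J_{s+1}\subset J_s$ for
all $s$. Let $g\in B$ and $n\geq1$ be such that $gW^n\notin\overline\D$. Then
there are a test on $U$, with valuation $v$, and an integer $m\geq1$, such that
$$v(\D)\geq m\qquad\text{and}\qquad v(g)<mn.$$
\end{Proposition}

\begin{proof}
Set $u=W^{-1}$ and $S=\D[u]\subset B[W,W^{-1}]$. As the $J_s$ decrease, $S$ and
$\D$ agree in non-negative degrees. So $gW^n=g/u^n$ is not integral over $S$:
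the part of degree $n\ell$ of a monic equation of degree $\ell$ would be an
equation over $\D$.

The normalization $S'$ of $S$ is of finite type over $k$, and it is the
intersection of its localizations at primes of height one. Since
$g/u^n\notin S'$, one of these primes, say $\mathfrak p$, satisfies
$\ord_{\mathfrak p}(g)<n\ord_{\mathfrak p}(u)$. Put $m=\ord_{\mathfrak p}(u)$,
which is positive because $g\in S'$. If $fW^s\in\D$, then
$f=u^s\cdot fW^s\in u^sS'$, so $\ord_{\mathfrak p}(f)\geq ms$.

Finally, $\Spec S'$ and $V(\mathfrak p)$ are regular at $\mathfrak p$, and $k$
is perfect. So $\mathfrak p$ has an affine open neighborhood $T$ on which both
are smooth and $\mathfrak p$ is principal. Take $H=V(\mathfrak p)\cap T$, and
let $\varphi$ be induced by $B\subset S'$.
\end{proof}

\section{On blow ups along a graph}\label{SecC}

\begin{Paragraph}{\bf The local sequence of a test.}
Fix a test $(T,H,\varphi)$ on $U$, with valuation $v$. Set $Z_0=U\times T$, and
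let $\Gamma_0\cong T$ be the graph of $T\to U$. Given a closed subscheme
$\Gamma_j\subset Z_j$ identified with $T$, let $Y_j\subset\Gamma_j$ be the copy
of $H$, let $Z_{j+1}$ be the blow up of $Z_j$ at $Y_j$, and let $\Gamma_{j+1}$
be the strict transform of $\Gamma_j$. Since $Y_j$ is a Cartier divisor on
$\Gamma_j$, again $\Gamma_{j+1}\cong T$. For each $m\geq1$ we obtain a local
sequence
\begin{equation}\label{TestSeq}
V\longleftarrow Z_0\longleftarrow Z_1\longleftarrow\cdots\longleftarrow Z_m,
\end{equation}
whose first arrow is the smooth projection.
\end{Paragraph}

\begin{Proposition}\label{PropC}
The sequence \eqref{TestSeq} is $\G$-local if and only if $v(\DDiff(\G))\geq m$.
\end{Proposition}

\begin{proof}
Let $R_j$ be the local ring of $Z_j$ at the generic point of $Y_j$, and let
$\nu_j$ be its order function. Set $y_i=z_i-\varphi(z_i)\in B\otimes_kA$. The
$y_i$ form a basis of the conormal module $\Omega_{B|k}\otimes_BA$ of
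$\Gamma_0$. So they generate the ideal of $\Gamma_0$ in $R_0$, and
$t,y_1,\dots,y_d$ is a regular system of parameters of $R_0$. Each blow up
divides the equations of the graph by $t$, and has exceptional equation $t$.
Thus
$$t,\ y_1/t^j,\ \dots,\ y_d/t^j$$
is a regular system of parameters of $R_j$, and the element $h$ of \ref{Setting}
is $t^j$.

Let $f\in B$ and $n\geq1$. Applying $1\otimes\varphi$ to \eqref{TaylorFormula}
gives
$$f\equiv\sum_{|\alpha|<n}\varphi(\Delta^\alpha f)\,y^\alpha
\pmod{\langle y\rangle^nR_0}.$$
The remainder has order at least $(j+1)n$ in $R_j$. The term of index $\alpha$,
if non-zero, is a unit of $R_j$ times
$t^{\,v(\Delta^\alpha f)+j|\alpha|}\,(y/t^j)^\alpha$. These are distinct
monomials in the parameters, so their initial forms cannot cancel. It follows
that
\begin{equation}\label{Key}
\nu_j(f)\geq(j+1)n\ \Longleftrightarrow\
v(\Delta^\alpha f)\geq(j+1)(n-|\alpha|)\ \text{ for all }|\alpha|<n.
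\end{equation}

Suppose that $Y_0,\dots,Y_{j-1}$ are permissible for the successive transforms
of $\G$. Singular loci are closed, so by \eqref{SingVal} the center $Y_j$ is
permissible if and only if $\nu_j(\G)\geq j+1$. By \eqref{Key} and Lemma
\ref{Val}(b), this means that $v(\DDiff(\G))\geq j+1$. The proposition follows
by induction on $m$.
\end{proof}

\section{Proof of Theorems \ref{Duality} and \ref{Canonicity}}\label{SecProof}

\begin{Paragraph}\label{ProofDuality}\emph{Proof of Theorem \ref{Duality}.}
The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Let \eqref{Seq} be $\K$-local. We show, by induction on
$r$, that it is $\G$-local and that $\Sing\K_r\subset\Sing\G_r$. The first claim
is empty for $r=0$, and otherwise follows from both claims for $r-1$. Let
$x\in\Sing\K_r$, and put $m=\nu_x(h)+1$. Proposition \ref{PropA} gives
$\nu_x(\DDiff(\K))\geq m$. By Lemma \ref{Val}(a) and (3), we get
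$\nu_x(\G)\geq m$. So $x\in\Sing\G_r$ by \eqref{SingVal}.

(1)$\Rightarrow$(2). If (2) fails, then on some chart there is an element
$gW^n\in\DDiff(\G)$ which is not in $\overline{\DDiff(\K)}$. Proposition
\ref{PropB} provides a test and an integer $m$ with
\begin{equation}\label{Separation}
v(\DDiff(\K))\geq m\qquad\text{and}\qquad v(g)<mn.
\end{equation}
By Proposition \ref{PropC}, the sequence \eqref{TestSeq} is $\K$-local and is
not $\G$-local. So (1) fails. \qed
\end{Paragraph}

\begin{Paragraph}\emph{Proof of Theorem \ref{Canonicity}.}
The first assertion is Theorem \ref{Duality} applied in both directions. It
shows that $\G'=\overline{\DDiff(\G)}$ contains every member of
$\mathscr C_V(\G)$. Applying (3)$\Rightarrow$(2) to the inclusion
$\G'\subset\overline{\DDiff(\G)}$ gives $\overline{\DDiff(\G')}\subset\G'$.
Hence $\G'$ is differential and
$\overline{\DDiff(\G')}=\G'=\overline{\DDiff(\G)}$. By the first assertion,
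$\G'\in\mathscr C_V(\G)$. \qed
\end{Paragraph}

\part{Applications}\label{Applications}

\section{Smaller classes of local sequences}

Two variants of weak equivalence are considered in \cite[\S8]{BGV}. In one, the
only smooth morphisms are open immersions and products with affine spaces. In
the other, centers must have normal crossings with a given boundary and with the
exceptional divisors. Both are covered by the next statement.

\begin{Theorem}\label{Points}
The conditions of Theorem \ref{Duality} hold if and only if every $\K$-local
sequence
$$V\longleftarrow X_0=V\times\mathbb A^1_k\longleftarrow X_1\longleftarrow\cdots
\longleftarrow X_m,$$
formed by the projection followed by blow ups at closed points, is $\G$-local.
\end{Theorem}

\begin{proof}
The condition is implied by (1). Assume that (2) fails, and take a test
satisfying \eqref{Separation}.

First we cut $T$ down to a curve, in the usual way (cf.\ \cite[\S2]{V}). Write
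$\varphi(g)=t^{v(g)}g'$, and choose a closed point $c\in H$ at which $g'$ does
not vanish. Complete $t$ to a regular system of parameters of $\calo_{T,c}$.
Near $c$, the other parameters define a smooth curve $C$, on which $t$ is a
parameter at $c$. Restriction to $C$ preserves the value of $g$ and does not
decrease the value of any element of $B$. So, after shrinking $C$, we may assume
that $(T,H)=(C,c)$. As $k(c)$ is separable over $k$, we may also assume that
$t:C\to\mathbb A^1_k$ is \'etale.

Now each $Y_j$ is a closed point, and there is an \'etale morphism
$\epsilon_0:Z_0\to X_0$ over $V$. Suppose that we have an \'etale morphism
$\epsilon_j$ from a neighborhood of $Y_j$ in $Z_j$ to $X_j$. Let $X_{j+1}$ be
the blow up of $X_j$ at the closed point $x_j=\epsilon_j(Y_j)$. Near $Y_j$, the
fiber over $x_j$ is the reduced point $Y_j$. Blow ups commute with flat base
change, so $\epsilon_j$ induces an \'etale morphism $\epsilon_{j+1}$ from a
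neighborhood of $Y_{j+1}$ to $X_{j+1}$. These morphisms respect exceptional
divisors and orders. Hence the points $x_0,\dots,x_{m-1}$ are successively
permissible for a Rees algebra exactly when $Y_0,\dots,Y_{m-1}$ are. By
\ref{ProofDuality}, this is so for $\K$ but not for $\G$.
\end{proof}

\begin{Remark}
A closed point has normal crossings with any normal crossings divisor. So the
sequences of Theorem \ref{Points} are allowed in both variants above, and
Theorems \ref{Duality} and \ref{Canonicity} hold for each of them.
\end{Remark}

\section{On an example in characteristic two}

Let $k$ have characteristic $2$, let $V=\Spec k[z,w]$, and set
$$\K=\calo_V[(z^2+w^3)W^2],\qquad\G=\calo_V[(z^2+w^5)W^2].$$
In \cite[\S11]{BGV} it is shown that $\F_V(\K)\not\subset\F_V(\G)$, by means of
the Duality Theorem and a local sequence constructed in seven steps. Here one
can use the test $T=\Spec k[t]$, $H=\{t=0\}$, $\varphi(z)=t^3$,
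$\varphi(w)=t^2$. The polynomial $z^2+w^3$ is mapped to $0$, and its first
derivatives to $0$ and $t^4$. So $v(\DDiff(\K))\geq4$ by \eqref{Generators}. On
the other hand, $v(z^2+w^5)=6<4\cdot2$. By Proposition \ref{PropC}, four point
blow ups along the curve $(t^3,t^2,t)$ in $V\times\mathbb A^1_k$ form a
$\K$-local sequence that is not $\G$-local.

\end{document}
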